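\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs,euscript}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\C{{\EuScript C}} \def\U{{\EuScript U}} \def\B{{\EuScript B}}
\def\cS{{\EuScript S}} \def\cT{{\EuScript T}} \def\cN{{\EuScript N}}
\def\cA{{\EuScript A}} \def\fD{{\mathscr D}} \def\sD{{\mathsf D}}
\def\fS{{\mathfrak S}} \def\fK{{\mathfrak K}} \def\fV{{\mathfrak V}}
\def\Open{{\tt Open}} \def\Disk{{\tt Disk}} \def\Man{{\tt Man}}
\def\dgCat{{\tt dgCat}} \def\Sk{{\rm Sk}} \def\sk{{\rm sk}}
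\def\RR{{\mathbb R}} \def\pa{\partial} \def\ot{\otimes}
\def\Int{\mathring} \def\vac{\varnothing}

\title[Blobs and factorization homology]
{Blob complexes, descent and factorization homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the blob complex is a derived functor of the skein module,
and that it is the only extension of the skein modules of balls that
satisfies excision. In every dimension, the blob complexes of cylinders are
the morphism complexes of the factorization homology of the skein
categories of disks, provided that the complements of the disks are
decorated by fields. We determine exactly when these decorations can be
omitted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

S.~Morrison and K.~Walker attached in~\cite{MW} to an $n$-manifold $V$, a
system of fields $\C$ and an ideal of local relations $\U$ a chain complex
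$\B_*(V)$, called the {\em blob complex}. Its zeroth homology is the skein
module $A(V)$ of fields modulo local relations. M.~Batanin and M.~Markl
proved in~\cite[Theorem~C]{BM} that $\B_*(V)$ is quasi-isomorphic to the
augmented bar resolution of an operad built from $\C$ and $\U$. Their
description has the same ingredients as the definition. It leaves open
whether the complex has a universal property, and how it is related to
factorization homology~\cite{AF,HA}. The relation to factorization algebras
had been proposed as a problem in~\cite{GTZ}.

We answer these questions in three steps. The {\em first\/} replaces the
local relations in the bar resolution by the skein modules of balls. Blob
homology thereby becomes a sequence of left derived functors. The {\em
second\/} shows that the blob complex satisfies descent for all Weiss covers,
and that a small part of this property, together with the values on balls,
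characterizes it. The {\em third\/} goes one dimension down. For an
$(n-1)$-manifold $\Sigma$, the blob complexes of cylinders over $\Sigma$ are
the morphism complexes of a dg category $\Sk(\Sigma)$, and we prove that
\begin{equation}\label{intro}
\Sk(\Sigma)\ \simeq\ \hocolim_{(U,e)}\ \sk(U;e).
\end{equation}
Here $U$ runs over the finite disjoint unions of open disks in $\Sigma$, $e$
runs over the fields on the complement of $U$, and $\sk$ is the ordinary,
underived skein category. If $\C$ has a vacuum and only the vacuum is allowed
for $e$, the right hand side is the usual factorization homology of an algebra
over the little $(n-1)$-disks. We give a necessary and sufficient condition
for this smaller colimit to have the same value.

The closest earlier results concern ribbon categories, that is, a particular
class of fields in dimension $n=3$. J.~Cooke~\cite{Cooke} identified their
underived skein categories with factorization homology; see
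\cite{BH,KKMP} for non-semisimple and enriched versions. C.-Y.~Bai~\cite{Bai}
recently gave axioms for their derived skein theory, compared the axioms with
the blob complex, and deduced that the derived skein category of a surface is
factorization homology. The axioms of~\cite{Bai} determine derived skein
modules up to isomorphism, and the coherence of these isomorphisms is left
aside there.

\vskip .5em\noindent{\bf Disclaimer.}
We work with smooth manifolds and with the fields of
Definition~\ref{fields}. These include string diagrams, but not the sheaf of
all continuous maps to a space. As in~\cite{BM}, blobs lie in the interior and
have disjoint boundaries, whereas~\cite{MW} also allows them to touch. The
skein modules of balls are assumed to be flat, which is automatic over a
field. We do not prove an analog of~(\ref{intro}) for manifolds of dimension
less than $n-1$. Nor do we compare the blob complex with the factorization
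homology of higher categories of~\cite{AFR}, which would first require a
linear version of that theory.

\vskip .5em\noindent{\bf Novelties.}
Formula~(\ref{intro}) holds in all dimensions. It needs neither a vacuum nor
the assumption, essential for the ribbon case, that a field on $\Sigma$ is
concentrated at points. Example~\ref{fails} shows that the undecorated formula
can fail without that assumption. Our uniqueness theorem also holds in all
dimensions, and gives an equivalence of functors that is unique up to a
contractible choice. The main geometric observation is
Proposition~\ref{exact}: any two open sets covering $\Sigma$ give an exact
square of derived skein categories, because a slit can be retracted to the
boundary of a cylinder.

Several tools are borrowed. Propositions~\ref{small} and~\ref{gluing} are
versions of the small blob lemma and the gluing formula, \cite[Lemma~5.1.1 and
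Theorem~7.2.1]{MW}; we prove them in the form that we need. Theorem~A is a
relative of the homotopy colimit over ball decompositions
in~\cite[Sections~6--7]{MW}. Section~\ref{squares} adapts descent via the
Beck--Chevalley condition~\cite[Section~4.7.5]{HA}. The construction of a dg
category by localizing a directed one is taken from wrapped Floer
theory~\cite{GPS}.

Part~1 contains two general facts about descent, and Part~2 applies them to
blobs. The main results are Theorem~A on page~\pageref{A}, Theorem~B on
page~\pageref{B} and Theorem~C on page~\pageref{C}.

\vskip .5em\noindent{\bf Requirements and conventions.}
We use colimits and Kan extensions in $\infty$-categories~\cite{HTT}.
Manifolds are smooth, oriented, second countable and without boundary, and
open embeddings preserve orientation. The ground ring $R$ is commutative,
$R[X]$ is the free module on a set $X$, and differentials have degree $-1$.

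\part{Descent on manifolds}

\section{Excisive functors}

Let $V$ be a manifold of dimension $m\geq1$ and $\Open(V)$ the poset of its
open subsets. Let $\Disk(V)\subset\Open(V)$ consist of the subsets
diffeomorphic to a finite, possibly empty, disjoint union of copies of
$\RR^m$. In this section $X$ is a functor from $\Open(V)$ to a cocomplete
$\infty$-category.

We say that $X$ {\em descends along\/} an open cover $\{W_i\}$ of
$W\in\Open(V)$ if
\[
\colim_J X(W_J)\longrightarrow X(W),\qquad W_J:=\bigcap_{i\in J}W_i,
\]
is an equivalence. Here $J$ runs over the nonempty finite sets of indices,
ordered by reverse inclusion. By cofinality, this means that $X(W)$ is the
colimit of $X$ over the sieve generated by the cover. The cover is a {\em
Weiss cover\/} if each finite subset of $W$ lies in some $W_i$.

\begin{definition}
A {\em height function\/} on $W$ is a continuous function $\tau:W\to\RR$ such
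that $\tau^{-1}(t)$ is nowhere dense for $0<t\leq1$. The functor $X$ is {\em
continuous\/} if it takes directed unions to colimits. It is {\em excisive\/}
if it is continuous and descends along $\{W\setminus\tau^{-1}(t)\}_{0<t<1}$
for each open $W$ and each height function $\tau$ on $W$.
\end{definition}

The covers in this definition are Weiss covers. So a functor that descends
along all Weiss covers is excisive. Call a sieve on $W$ {\em covering\/} if
$X$ descends along its restriction to every open subset of $W$.

\begin{lemma}\label{topology}
The covering sieves form a Grothendieck topology. If $X$ is continuous and
each compact subset of $W$ lies in some $W_i$, then $X$ descends along
$\{W_i\}$.
\end{lemma}

\begin{proof}
Only transitivity needs an argument. Let $\fS$ be covering, and let the
restriction of $\fS'$ to each member of $\fS$ be covering. Then $X|_\fS$ and
$X|_{\fS'}$ are both left Kan extensions of $X|_{\fS\cap\fS'}$, so they have
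the same colimit $X(W)$. The same applies over each open subset of $W$.

If $X$ is continuous, the sieve of relatively compact open subsets of $W$ is
covering, since its restrictions are directed covers. Every larger sieve is
then covering as well.
\end{proof}

\begin{proposition}\label{Kan}
An excisive functor is the left Kan extension of its restriction to
$\Disk(V)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{topology}, we may test whether a sieve on $W$ is covering on the
relatively compact open subsets $W'$ of $W$. By the same lemma, for height
functions $\tau_1,\dots,\tau_r$ on $W'$ the sets
\begin{equation}\label{cuts}
W'\setminus\big(\tau_1^{-1}(t_1)\cup\dots\cup\tau_r^{-1}(t_r)\big),\qquad
0<t_1,\dots,t_r<1,
\end{equation}
generate a covering sieve.

Assume first that $V$ is open in $\RR^m$. Let ${\tt Box}(W)$ be the poset of
finite disjoint unions of open coordinate boxes in $W$. Given $W'$, take the
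functions $x_j/\varepsilon-k$, where $1\leq j\leq m$ and $k$ runs over a large
finite interval of integers. Each set~(\ref{cuts}) then lies in a finite
disjoint union of boxes that meet $W'$ and have edges shorter than
$2\varepsilon$. For small $\varepsilon$ these boxes lie in $W$. Hence ${\tt
Box}(W)$ generates a covering sieve. It is closed under finite intersections,
so it is cofinal in that sieve. Thus $X$ is the left Kan extension from ${\tt
Box}(V)$. By transitivity of Kan extensions \cite[Proposition~4.3.2.8]{HTT},
it is also the left Kan extension from the larger poset $\Disk(V)$.

In general, let $\fS$ be the sieve of open subsets of $V$ that can be embedded
in $\RR^m$. It contains $\Disk(V)$, and we have just shown that $X|_\fS$ is
the left Kan extension from $\Disk(V)$. It remains to see that $\fS$ is
covering. Given a relatively compact $W'$, choose finitely many charts
$\kappa_a$ onto $\RR^m$ whose unit balls cover $W'$. Put
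$\tau_a:=\min(|\kappa_a|-1,2)$, extended by $2$ outside the chart. The
set~(\ref{cuts}) is the disjoint union of its open subsets
\[
\{\tau_a<t_a \hbox{ and } \tau_b>t_b\hbox{ for all }b<a\}.
\]
Each of these lies in a chart, so their union belongs to $\fS$.
\end{proof}

\section{Exact squares of dg categories}\label{squares}

Let $\dgCat$ be the $\infty$-category of small dg categories over $R$,
localized at quasi-equivalences. Let $\sD(\cS)$ be the derived
$\infty$-category of right modules over $\cS$. We use the following standard
facts, see \cite[Sections~6--8]{Toen}.

Restriction of modules along a dg functor preserves colimits and has a left
adjoint, the derived induction. It is conservative if the functor is
essentially surjective on $H_0$. If it is an equivalence, then the functor
induces quasi-isomorphisms of morphism complexes. The assignment
$\cS\mapsto\sD(\cS)$, with the restrictions, takes colimits to limits.

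For a set $w$ of closed morphisms of degree zero in $\cT$, there is a
functorial localization $\cT\to\cT[w^{-1}]$ with the same objects.
Restriction identifies $\sD(\cT[w^{-1}])$ with the {\em local\/}
$\cT$-modules, those on which $w$ acts by quasi-isomorphisms. Consequently
$\cT[w^{-1}](-,y)$ is the reflection of $\cT(-,y)$ into local modules, and a
derived tensor product of local modules can be computed over either category.

\begin{proposition}\label{criterion}
A continuous functor $\cS:\Open(V)\to\dgCat$ is excisive if it has the
following two properties.
\begin{itemize}
\item[(E1)] For open sets $W',W''$ and objects $x\in\cS(W')$, $y\in\cS(W'')$,
the composition
\[
\cS(W')(x,-)\ot^{\mathbb L}_{\cS(W'\cap W'')}\cS(W'')(-,y)\longrightarrow
\cS(W'\cup W'')(x,y)
\]
is a quasi-isomorphism.
\item[(E2)] If $S$ is closed and nowhere dense in $W$, then
$\cS(W\setminus S)\to\cS(W)$ is essentially surjective on $H_0$.
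\end{itemize}
\end{proposition}

\begin{proof}
Let $\tau$ be a height function on $W$. For a finite $J\subset(0,1]$ put
$W_J:=W\setminus\tau^{-1}(J)$ and $\sD_J:=\sD(\cS(W_J))$. Below, $J$ runs
over the nonempty finite subsets of $(0,1)$, and $J^+:=J\cup\{1\}$. The
functor $\colim_J\cS(W_J)\to\cS(W)$ is essentially surjective by~(E2). So it
suffices to prove that $G$ is an equivalence in the square of restrictions
\[
\xymatrix@C=4em{\sD_\emptyset\ar[r]^(.42)G\ar[d]_r&\lim_J\sD_J\ar[d]^{r'}\\
\sD_{\{1\}}\ar[r]^(.42){G'}&\lim_J\sD_{J^+}.}
\]
The functors $r$ and $r'$ are conservative by~(E2). A compact subset of
$W_{\{1\}}$ misses $\tau^{-1}(t)$ for all $t$ close to $1$. Therefore $G'$ is
an equivalence, by Lemma~\ref{topology}.

Let $\ell_J:\sD_J\to\sD_\emptyset$ and $\ell'_J:\sD_{J^+}\to\sD_{\{1\}}$ be
the inductions, and $r_J:\sD_J\to\sD_{J^+}$ the restriction. The natural map
$\ell'_Jr_J\to r\ell_J$ is an equivalence on representable modules, by~(E1)
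for $W'=W_{\{1\}}$ and $W''=W_J$. Both functors preserve colimits and shifts,
so the map is an equivalence on all modules.

The left adjoint of $G$ is $F(M):=\colim_J\ell_JM_J$, and the left adjoint
$F'$ of $G'$ is given by the analogous formula. Since $r$ preserves colimits,
the mate $F'r'\to rF$ is an equivalence. It identifies the images under $r'$
and $r$ of the unit and counit of $(F,G)$ with the unit and counit of
$(F',G')$. These are equivalences, and conservativity finishes the proof.
\end{proof}

\part{Blobs and skeins}

\section{Basic notions}

Fix $n\geq1$ and a sheaf of sets $\C$ on the category of $n$-manifolds and
open embeddings. Its sections are called {\em fields}. By a field on a closed
subset we mean a germ along that subset. Such germs can be glued when they
agree on the intersections.

A field on $Y\times\RR$ is a {\em product\/} if it is preserved by all
orientation-preserving diffeomorphisms between open subsets of $Y\times\RR$
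that commute with the projection to $Y$. Products form a sheaf $\C'$ on
$(n-1)$-manifolds. We write $x\times\RR$ for the product given by
$x\in\C'(Y)$.

A germ along $Y\times\{t\}$ is {\em regular\/} if it is the germ of some
$h^*(x\times\RR)$, where $h$ is a compactly supported diffeomorphism of
$Y\times\RR$ that maps each side of $Y\times\{t\}$ to itself. By the
uniqueness of collars, we may then choose $x$ and $h$ so that $h$ is supported
arbitrarily close to $Y\times\{t\}$. For the same reason, a germ along a
compact hypersurface is regular if and only if it is a product in some
bicollar.

\begin{definition}\label{fields}
The sheaf $\C$ is a {\em system of fields\/} if it satisfies the following
transversality axiom.
\begin{itemize}
\item[(T)] Let $f$ be a field on $Y\times(a,b)$ that agrees with a product on
$(Y\setminus K)\times(a,b)$ for some compact $K\subset Y$. Then $f$ is regular
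along $Y\times\{t\}$ for almost all $t$.
\end{itemize}
\end{definition}

A {\em blob\/} is a smoothly embedded closed $n$-ball $D$ in an $n$-manifold.
For a regular germ $c$ along $\pa D$, let $\C(D;c)$ be the set of fields on
$D$ that extend~$c$.

\begin{definition}[cf.~{\cite[Definition~2.3.1]{MW}}]\label{relations}
{\em Local relations\/} are submodules $\U(D;c)\subset R[\C(D;c)]$, given for
all blobs $D$ and regular germs $c$, with the following properties.
\begin{itemize}
\item[(L1)] They are preserved by open embeddings of neighborhoods of $D$.
\item[(L2)] If $D'\subset\Int D$, then gluing with a field on
$D\setminus\Int{D'}$ that has regular boundary germs $c'$ and $c$ maps
$\U(D';c')$ to $\U(D;c)$.
\item[(L3)] If $f\in\C(D;c)$ and $h$ is the end of an isotopy that starts at
the identity and has compact support in $\Int D$, then $h_*f-f\in\U(D;c)$.
\end{itemize}
\end{definition}

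We fix $\C$ and $\U$, and {\em assume that the modules
$A(D;c):=R[\C(D;c)]/\U(D;c)$ are flat}. The modules $\U(D;c)$ are then flat as
well.

\begin{example}\label{ribbon}
Let $n=3$ and let $\EuScript R$ be a ribbon category, linear over a field $R$.
Take for fields the locally finite framed graphs labelled by $\EuScript R$,
whose vertices are planar stars in a given germ of a chart. Then $\C'(Y)$
consists of the locally finite sets of framed labelled points. Axiom~(T) holds
because almost every level misses the vertices and is transverse to the edges,
which can then be straightened near it. The kernels of the Reshetikhin--Turaev
evaluation~\cite[Chapter~I]{Turaev} are local relations. String diagrams of a
pivotal category give a similar example with $n=2$.
\end{example}

\begin{example}\label{surfaces}
Take for fields the hypersurfaces that are closed as subsets. Let $\U(D;c)$ be
spanned by all differences of elements of $\C(D;c)$. Axiom~(T) follows from
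Sard's theorem.
\end{example}

A {\em boundary condition\/} on $V$ is a germ at infinity
$\xi\in\colim_K\C(V\setminus K)$, with $K$ compact. We denote by $\C(V;\xi)$
the set of fields on $V$ with this germ. The pairs $(V,\xi)$ are the objects
of a category $\Man(\C)$. A morphism $(W,\zeta)\to(V,\xi)$ is an open
embedding $W\subset V$ together with an element
\[
e\in\colim_{L\subset W \rm\ compact}\C(V\setminus L)
\]
that induces both $\zeta$ and $\xi$. Morphisms are composed by gluing. To give
$e$ is the same as to give a germ along $V\setminus W$ that agrees with $\xi$
outside a compact set. Since $e$ determines $\zeta$, we write $(W,e)$ for the
source. Let $\Disk(\C)$ be the full subcategory on the finite disjoint unions
of copies of $\RR^n$. The categories $\Disk(\C')\subset\Man(\C')$ are defined
in the same way.

A functor $Z$ on $\Man(\C)$ and an object $(V,\xi)$ give a functor on
$\Open(V)$,
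\[
Z_V(W):=\coprod_eZ(W;e),
\]
where $e$ runs over the morphisms to $(V,\xi)$ that lie over the inclusion
$W\subset V$. We have
\begin{equation}\label{slice}
\colim_{U\in\Disk(V)}Z_V(U)\ \simeq\ \colim_{(U,e)}Z(U;e),
\end{equation}
and this is the value at $(V,\xi)$ of the left Kan extension of
$Z|_{\Disk(\C)}$. The same notation applies to $\C'$.

A {\em forest\/} in $V$ is a finite set $F$ of blobs such that any two are
disjoint or one lies in the interior of the other. Its minimal blobs are the
{\em twigs}, and its maximal blobs are the {\em roots}. A {\em blob diagram\/}
$(F,f)$ consists of a forest and a field $f$ on the complement of the
interiors of its twigs. The field must agree with $\xi$ at infinity and be
regular along the boundary of every blob of $F$. Put
\[
L(F,f):=\bigotimes_{{\rm twigs}\ D}\U(D;f|_{\pa D}),\qquad
L(F):=\bigoplus_fL(F,f).
\]
By flatness, gluing identifies $L(F)$ with a submodule of $R[\C(V;\xi)]$.
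By~(L2), $L(F)\subset L(F\setminus\{D\})$ for each $D\in F$.

\begin{definition}
The {\em blob complex\/} is $\B_k(V;\xi):=\bigoplus_{|F|=k}\det(F)\ot L(F)$,
where $\det(F)$ is the top exterior power of $R[F]$, with the differential
\[
\pa(D_1\wedge\dots\wedge D_k\ot u):=\sum_i(-1)^{i-1}\,
D_1\wedge\dots\wedge\widehat{D_i}\wedge\dots\wedge D_k\ot u.
\]
The {\em skein module\/} is $A(V;\xi):=H_0(\B(V;\xi))$.
\end{definition}

Thus $\B$ is a functor from $\Man(\C)$ to complexes of flat modules. It takes
finite disjoint unions to tensor products. The complex $\B_V(W)$ is the
subcomplex of $\B(V;\xi)$ given by the forests that lie in $W$.

For a blob $D$, let $\cN(D;c)$ be the kernel of the evaluation $\B(\Int
D;c)\to A(D;c)$. It differs from $\B(\Int D;c)$ only in degree zero, where it
equals $\U(D;c)$. Let $\overline\B(D;c)$ be the variant of $\B(\Int D;c)$ in
which $D$ itself is also allowed as a blob. The next lemma is a form of
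\cite[Proposition~3.2.1]{MW}.

\begin{lemma}\label{balls}
\begin{itemize}
\item[(i)] The evaluation $\overline\B(D;c)\to A(D;c)$ is a quasi-isomorphism.
\item[(ii)] For $(U,\xi)\in\Disk(\C)$, the map $\B(U;\xi)\to A(U;\xi)$ is a
quasi-isomorphism, and $A(U;\xi)$ is flat.
\item[(iii)] The complex $\cN(D;c)$ is acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
The map in~(i) is onto, and its kernel is the cone of the identity of
$\cN(D;c)$.

For~(ii) we may assume, by the K\"unneth formula, that $U=\RR^n$. Choose a
representative of $\xi$. By~(T), $\RR^n$ is exhausted by round balls $D_i$
along whose boundaries the representative is regular. Then $\B(\RR^n;\xi)$ is
the increasing union of the complexes $\overline\B(D_i;\xi)$, and~(i) applies.

For~(iii) it remains to show that each $u\in\U(D;c)$ is a boundary. The
finitely many fields occurring in $u$ agree with one product field on a thin
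bicollar of $\pa D$. A diffeomorphism that moves points along the lines of
this bicollar preserves these fields, and we choose one that takes $D$ to a
blob $D'\subset\Int D$. By~(L1), $u$ is glued from an element of the local
relations of $D'$. It is therefore the boundary of a chain with the single
blob $D'$.
\end{proof}

\section{The bar resolution}

We will repeatedly use the following observation.

\begin{lemma}\label{nerve}
Let $\B'$ be a subcomplex of $\B(V;\xi)$, and $q\mapsto\B'(q)$ an increasing
family of subcomplexes of $\B'$ indexed by a poset. Assume that all these
complexes are sums of some of the summands $\det(F)\ot L(F,f)$. Assume also
that, for each summand of $\B'$ with $|F|\leq k$, the subposet of those $q$
for which $\B'(q)$ contains it has contractible nerve. Then
$\hocolim_q\B'(q)\to\B'$ induces an isomorphism on $H_j$ for $j<k$.
\end{lemma}

\begin{proof}
The homotopy colimit is the total complex of a first quadrant bicomplex. Its
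row in blob degree $j$ is the sum, over the summands with $|F|=j$, of the
summand tensored with the chains on the corresponding nerve. For $j\leq k$
this row is a resolution of $\B'_j$.
\end{proof}

Let ${\tt P}(V;\xi)$ be the set of blob diagrams $(\fD,f)$ whose blobs are
pairwise disjoint; $\fD$ may be empty. Write $(\fD,f)\leq(\fD',f')$ if each
blob of $\fD$ equals, or lies in the interior of, a blob of $\fD'$, and $f'$
is the restriction of $f$. By~(L2), gluing makes
\[
A(\fD,f):=\bigotimes_{D\in\fD}A(D;f|_{\pa D})
\]
a functor on this poset. The standard complex that computes the left derived
functors of its colimit has the terms
\[
\beta_p(V;\xi)=\bigoplus A(\fD^0;c^0)\ot
\bigotimes_{i=1}^{p}R[\C(\fD^i\setminus\Int\fD^{i-1};c^i,c^{i-1})]\ot
R[\C(V\setminus\Int\fD^p;\xi,c^p)].
\]
The sum runs over the towers $\fD^0\leq\dots\leq\fD^p$ with regular germs
$c^i$ along their boundaries. This is a bar construction on the operad of
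fields on blob complements of~\cite{BM}. Its coefficients are the skein
modules of balls, and the local relations do not enter in any other way.

\begin{theoremA}\label{A}
The complexes $\B(V;\xi)$ and $\beta_*(V;\xi)$ are naturally
quasi-isomorphic. Thus $A(V;\xi)$ is the colimit of $A$ over ${\tt P}(V;\xi)$,
and $H_p(\B(V;\xi))$ is the $p$th left derived functor of this colimit.
\end{theoremA}

\begin{proof}
The complexes $\overline\B(\fD,f):=\bigotimes_{D\in\fD}\overline\B(D;f|_{\pa
D})$, glued with $f$, form an increasing family of subcomplexes of
$\B(V;\xi)$. Consider the natural maps
\[
\beta_*(V;\xi)=\hocolim A(\fD,f)\longleftarrow\hocolim\overline\B(\fD,f)
\longrightarrow\B(V;\xi).
\]
The left one is a quasi-isomorphism by Lemma~\ref{balls}(i) and flatness. For
a blob diagram $(F,g)$, the poset of those $(\fD,f)$ whose complex contains
its summand has a least element, namely the set of roots of $F$ with the
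restriction of $g$. So the right map is a quasi-isomorphism by
Lemma~\ref{nerve}.
\end{proof}

Notice that neither~(T) nor~(L3) was used in this proof.

\section{Small blobs and collars}

For a set $\fK$ of blobs, let $\B^\fK$ and $\cN^\fK$ be the subcomplexes of
$\B$ and $\cN$ given by the forests contained in $\fK$. For an open cover
$\fV$ of $V$, a blob is {\em small\/} if it lies in a member of $\fV$. We
write $\B^\fV$ and $\cN^\fV$ when $\fK$ is the set of small blobs.

\begin{lemma}\label{remove}
Let $\fK'\subset\fK$ be sets of blobs in $V$. Assume that
$H_j(\cN^{\fK'}(D;c))=0$ for all $j<k$, all $D\in\fK\setminus\fK'$ and all
regular $c$. Then $\B^\fK(V;\xi)/\B^{\fK'}(V;\xi)$ has no homology in degrees
$\leq k$.
\end{lemma}

\begin{proof}
Filter the quotient by the number of blobs that do not belong to $\fK'$. The
associated graded complex is a direct sum indexed by the nonempty forests $G$
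of such blobs. In the summand of $G$, the differential omits only blobs from
$\fK'$. Choose a twig $D$ of $G$, and separate the blobs and fields inside $D$
from the rest. This writes the summand as
\[
\bigoplus_cO_c\ot\cN^{\fK'}(D;c).
\]
Here $O_c$ is a complex of flat modules that accounts for $D$ and for all data
outside $\Int D$. It is concentrated in degrees $\geq1$, so the tensor product
has no homology in degrees $\leq k$.
\end{proof}

\begin{lemma}\label{isotopy}
Let $z$ be a cycle of $\B^\fV(V;\xi)$, and $\phi_t$, $0\leq t\leq1$, a
compactly supported isotopy of $V$ starting at the identity. If $\phi_t(D)$ is
small for all $t$ and all blobs $D$ of $z$, then $z$ and $\phi_{1*}z$ are
homologous in $\B^\fV(V;\xi)$.
\end{lemma}

\begin{proof}
Let $K$ be a compact set that supports the isotopy. We show that, for any
cycle $z$ of $\B^\fV$, the cycle $h_*z$ is homologous to $z$ whenever $h$ is
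supported in $K$ and is sufficiently $C^1$-close to the identity. The class of
$\phi_{t*}z$ is then locally constant in $t$, which proves the lemma.

Let $p\in K$. Apply Lemma~\ref{remove} with $\fK$ the small blobs and $\fK'$
the small blobs whose boundary misses $p$. For $D\in\fK\setminus\fK'$, all
blobs in $\Int D$ belong to $\fK'$, so the assumption holds for every $k$ by
Lemma~\ref{balls}(iii). Hence $z=z_p+\pa w_p$ in $\B^\fV$, where no blob of
$z_p$ has $p$ on its boundary. By~(T), there is a small blob $E_p$ with
$p\in\Int E_p$ which misses the boundaries of the blobs of $z_p$, and along
whose boundary all fields occurring in $z_p$ are regular.

Let $g$ be isotopic to the identity with compact support in $\Int E_p$, and
let $u\in L(F)$ be a component of $z_p$. Then $F\cup\{E_p\}$ is a forest. Its
twigs are $E_p$ and those twigs of $F$ that do not contain $E_p$. If some twig
of $F$ contains $E_p$, expand the corresponding factor of $u$ into fields.
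Then~(L3) shows that $g_*u-u\in L(F\cup\{E_p\})$. So
$s_p:=E_p\wedge(g_*z_p-z_p)$ is a chain of $\B^\fV$, and $\pa s_p=g_*z_p-z_p$
because $z_p$ is a cycle. Therefore
\begin{equation}\label{move}
g_*z-z=\pa(g_*w_p-w_p+s_p).
\end{equation}

We now fragment $h$ in the standard way, cf.~\cite{Banyaga}. Cover $K$ by the
interiors of $E_{p_1},\dots,E_{p_r}$, and choose a partition of unity
$\rho_1,\dots,\rho_r$ on $K$ with $\rho_j$ supported in $\Int E_{p_j}$. Using
a Riemannian metric, write $h=\exp(X)$ for a $C^1$-small vector field $X$. Put
\[
h_j:=\exp\big((\rho_1+\dots+\rho_j)X\big),\qquad g_j:=h_{j-1}^{-1}h_j.
\]
Each $g_j$ is isotopic to the identity with compact support in $\Int E_{p_j}$,
and
\[
h_*z-z=\sum_j(h_{j-1})_*(g_{j*}z-z).
\]
By~(\ref{move}), this is the boundary of a chain whose blobs are images, under
the maps $h_j$, of finitely many small blobs that do not depend on $h$. These
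images are small if $h$ is close enough to the identity.
\end{proof}

\begin{proposition}\label{small}
The inclusion $\B^\fV(V;\xi)\subset\B(V;\xi)$ is a quasi-isomorphism for every
open cover $\fV$.
\end{proposition}

\begin{proof}
By Lemma~\ref{remove}, it suffices to prove that $H_k(\cN^\fV(D;c))=0$ for all
$k$. We argue by induction on $k$, for all $V$, $\fV$, $D$ and $c$ at once.

Identify $D$ with the unit ball, and let $\varepsilon$ be a Lebesgue number of
$\fV$ on $D$. Let $\fV'$ be the cover of $\Int D$ by its open subsets of
diameter less than $\varepsilon$. By the induction assumption and
Lemma~\ref{remove}, a $k$-cycle of $\cN^\fV(D;c)$ is homologous to a cycle $z$
of $\cN^{\fV'}(D;c)$. By Lemma~\ref{balls}(iii), $z=\pa w$ for some $w$ whose
blobs need not be small.

Choose $r<1$ such that all blobs of $z$ and $w$ lie in $rD$. Let $\phi_t$ be a
compactly supported isotopy of $\Int D$ that acts on $rD$ by contracting
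homotheties, and such that $\phi_1(rD)$ has diameter less than $\varepsilon$.
By Lemma~\ref{isotopy}, $z$ is homologous in $\B^{\fV'}$ to
$\phi_{1*}z=\pa\phi_{1*}w$. All blobs of $\phi_{1*}w$ are small.
\end{proof}

\begin{lemma}\label{collar}
Let $(W,e)\to(V,\xi)$ be a morphism of $\Man(\C)$. Suppose that $V$ contains
an open subset $Y\times\RR$ such that $V\setminus W=S\times[0,\infty)$ for
some $S\subset Y$. Suppose also that $e$ agrees near $V\setminus W$ with a
product on $Y\times\RR$. Then $\B(W;e)\to\B(V;\xi)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Represent $e$ by a field defined outside a compact set $L\subset W$. Say that
a chain is {\em supported\/} in a compact set $K\supset L$ if its blobs lie in
$K$ and its fields agree with $e$ outside $K$. The subcomplex $\B(W;e)$
consists of the chains supported in a compact subset of $W$.

Given $K$, the compact set $K\setminus W$ lies in $S_0\times[0,T]$ for some
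compact $S_0\subset S$. Choose a function $\rho\geq0$ that is positive on
$S_0\times[0,T]$. Let its support be compact, disjoint from $L$, and contained
in the region where $e$ is the given product. The flow of $-\rho\,\pa_t$ fixes
a neighborhood of $L$ and preserves $e$. After some time it gives a
diffeomorphism $\phi$ with $\phi(K)\subset W$.

If $z$ is a cycle supported in $K$, then $\phi_*z\in\B(W;e)$. It is homologous
to $z$ by Lemma~\ref{isotopy} for the trivial cover. This proves surjectivity
on homology. If $z\in\B(W;e)$ and $z=\pa w$ in $\B(V;\xi)$, enlarge $L$ so
that it supports $z$, and choose $K$ that supports $w$. Then
$z=\phi_*z=\pa\phi_*w$ with $\phi_*w\in\B(W;e)$. This proves injectivity.
\end{proof}

\section{The universal property}

\begin{proposition}\label{Weiss}
For each $(V,\xi)$, the functor $\B_V$ descends along every Weiss cover of
every open subset of $V$.
\end{proposition}

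\begin{proof}
Let $\{W_i\}$ be a Weiss cover of $W$. The functor $\B_V$ is continuous, since
a forest is compact. So it suffices to treat the cover $\{W_i\cap W'\}$ of a
relatively compact open subset $W'$ of $W$. Fix $k$ and a metric. The sets
$W_i^k$ cover the closure of $(W')^k$, which is compact. Hence there is an
$\varepsilon>0$ such that any $k$ subsets of $W'$ of diameter less than
$\varepsilon$ lie in a common $W_i$.

Each value of $\B_V$ is a direct sum of blob complexes. By
Proposition~\ref{small}, we may replace all values by their subcomplexes with
blobs of diameter less than $\varepsilon$. For a diagram with at most $k$ such
blobs, the indices $i$ for which $W_i$ contains the blobs form a nonempty set.
The poset of nonempty finite subsets of that set is contractible. By
Lemma~\ref{nerve}, the descent map is an isomorphism on homology below degree
$k$, and $k$ was arbitrary.
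\end{proof}

\begin{theoremB}\label{B}
The blob complex is the homotopy left Kan extension of the skein modules
along $\Disk(\C)\subset\Man(\C)$, that is,
\[
\B(V;\xi)\ \simeq\ \hocolim_{(U,e)}A(U;e).
\]
Let $Z$ be a functor from $\Man(\C)$ to the derived $\infty$-category of $R$,
and $\theta:Z|_{\Disk(\C)}\simeq A|_{\Disk(\C)}$ an equivalence. Then the
following are equivalent:
\begin{itemize}
\item[(a)] $\theta$ extends to an equivalence $Z\simeq\B$;
\item[(b)] each $Z_V$ descends along all Weiss covers;
\item[(c)] each $Z_V$ is excisive.
\end{itemize}
The extension in {\rm(a)} is then unique up to a contractible choice.
\end{theoremB}

\begin{proof}
Proposition~\ref{Weiss} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
immediate. By Proposition~\ref{Kan} and~(\ref{slice}), a functor that
satisfies~(c) is the left Kan extension of its restriction to $\Disk(\C)$.
This applies to $\B$, whose restriction is $A$ by Lemma~\ref{balls}(ii). The
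implication (c)$\Rightarrow$(a) and the uniqueness now follow from the
universal property of Kan extensions.
\end{proof}

\section{Derived skein categories}

From now on $n\geq2$. Let $(\Sigma,\eta)\in\Man(\C')$ and let $I\subset\RR$ be
an open interval. We define a dg category $\cT_I(\Sigma;\eta)$. An object of
{\em height\/} $t\in I$ is a regular germ along $\Sigma\times\{t\}$ that
agrees with $\eta\times\RR$ outside a compact set. For objects $c,c'$ of
heights $s<t$, put
\[
\cT_I(\Sigma;\eta)(c,c'):=\B\big(\Sigma\times(s,t);c,c'\big),
\]
with the boundary condition $\eta\times\RR$ at the infinity of $\Sigma$. The
only other morphisms are the multiples of formal identities. The composition
is gluing, so it is strictly associative. We omit $I$ if $I=\RR$.

A field on $\Sigma\times[s,t]$ is {\em trivial\/} if it is the restriction of
some $h^*(x\times\RR)$. Here $x\in\C'(\Sigma;\eta)$, and $h$ is a compactly
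supported diffeomorphism of $\Sigma\times\RR$ that maps each side of
$\Sigma\times\{s\}$ and of $\Sigma\times\{t\}$ to itself. Trivial fields form
a set $w$ of closed morphisms of degree zero.

\begin{definition}
The {\em derived skein category\/} is
$\Sk(\Sigma;\eta):=\cT(\Sigma;\eta)[w^{-1}]$. The {\em skein category\/} is
$\sk(\Sigma;\eta):=H_0\,\Sk(\Sigma;\eta)$.
\end{definition}

Both are functors on $\Man(\C')$, where a morphism $e$ acts by gluing with
$e\times\RR$.

\begin{lemma}\label{localization}
Each object of $\cT_I[w^{-1}]$ is isomorphic in $H_0$ to a product germ of any
prescribed height in $I$. If the height of $c$ is less than that of $c'$, then
\[
\cT_I(c,c')\longrightarrow\cT_I[w^{-1}](c,c')
\]
is a quasi-isomorphism. Consequently
$\cT_I(\Sigma;\eta)[w^{-1}]\to\Sk(\Sigma;\eta)$ is a quasi-equivalence.
\end{lemma}

\begin{proof}
Let $c$ have height $t$, and let $s\neq t$. Write $c$ as the germ of
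$h^*(x\times\RR)$, with $h$ supported closer to the level $t$ than $|s-t|$.
The part of this field between the two levels is trivial, and it connects $c$
with the product germ $x\times\RR$ of height $s$. Doing this twice covers the
case $s=t$.

Composition with a trivial field, on either side, induces a quasi-isomorphism
of the blob complexes of cylinders. This is Lemma~\ref{collar}, applied in the
coordinates given by $h$. Choose a sequence of trivial fields $c'=c_0\to
c_1\to\cdots$ whose heights tend to $\sup I$, and put
$M:=\hocolim_i\cT_I(-,c_i)$. The module $M$ is local, because any given
trivial field lies below almost all $c_i$. The map $\cT_I(-,c')\to M$ is a
sequential composite of maps represented by elements of $w$. Hence $M$ is the
reflection of $\cT_I(-,c')$ into local modules, so
$M\simeq\cT_I[w^{-1}](-,c')$. If $c$ lies below $c'$, then $\cT_I(c,c')\to
M(c)$ is a quasi-isomorphism. The last statement follows from the first two.
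\end{proof}

So the morphism complexes of $\Sk(\Sigma;\eta)$ are, up to quasi-isomorphism,
the blob complexes of $\Sigma\times(0,1)$. They have no negative homology, and
there is a natural functor $\Sk\to\sk$ in $\dgCat$. By Lemma~\ref{balls}(ii),
\begin{equation}\label{discrete}
\Sk(U;e)\simeq\sk(U;e)\qquad\hbox{for }(U,e)\in\Disk(\C').
\end{equation}
The proof of Lemma~\ref{localization} also applies to the full subcategory of
product germs. Rescaling the intervals on that subcategory identifies $\sk$,
naturally, with the usual skein category. The latter has the objects
$x\in\C'(\Sigma;\eta)$ and the modules of morphisms
$A(\Sigma\times(0,1);x,x')$.

Let now $(V,\xi)\in\Man(\C)$, and let $Y\times[a,b]$ be a codimension zero
submanifold of $V$ which is closed as a subset. Assume that, outside a compact
set, $\xi$ agrees on it with $\eta\times\RR$. Assume also that each level
$Y\times\{t\}$ separates $V$ into a lower part $V_{<t}$ and an upper part
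$V_{>t}$. For $c$ of height $t$, the complexes $\B(V_{<t};\xi,c)$ and
$\B(V_{>t};c,\xi)$ form a covariant and a contravariant module over
$\cT_{(a,b)}(Y;\eta)$. Denote them by $\B(V_<)$ and $\B(V_>)$.

\begin{proposition}\label{gluing}
Gluing induces a quasi-isomorphism
\[
\B(V_<)\ot^{\mathbb L}_{\cT_{(a,b)}(Y;\eta)}\B(V_>)\longrightarrow\B(V;\xi).
\]
\end{proposition}

\begin{proof}
For a nonempty finite $J\subset(a,b)$, let $\B(V|J)\subset\B(V;\xi)$ be given
by the diagrams whose blobs miss $Y\times J$ and whose fields are regular
along $Y\times J$. For $J=\{t_0<\dots<t_p\}$ we have
\[
\B(V|J)=\bigoplus_{c_0,\dots,c_p}\B(V_<)(c_0)\ot\cT(c_0,c_1)\ot\dots\ot
\cT(c_{p-1},c_p)\ot\B(V_>)(c_p),
\]
where $c_i$ has height $t_i$. Thus the ordered \v Cech complex that computes
$\hocolim_J\B(V|J)$ is the normalized bar complex of the two modules. By
flatness, it computes their derived tensor product.

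Fix $k$. Cover $V$ by open sets, each of which meets $Y\times[a,b]$ only in
levels from an interval of length $(b-a)/(k+1)$. Each $\B(V|J)$ is a direct
sum of blob complexes of $V\setminus(Y\times J)$. By Proposition~\ref{small},
we may pass to small blobs in all $\B(V|J)$ and in $\B(V;\xi)$. A diagram with
at most $k$ small blobs leaves an open interval of levels free of blobs.
By~(T), its field is regular along one of these levels. We conclude by
Lemma~\ref{nerve}, as in the proof of Proposition~\ref{Weiss}.
\end{proof}

\begin{proposition}\label{exact}
Let $\Sigma=W'\cup W''$ with $W'$ and $W''$ open, and let $(W',e')$ and
$(W'',e'')$ be morphisms to $(\Sigma,\eta)$. Put $Y:=W'\cap W''$, and let $e$
be the union of the germs $e'$ and $e''$. For all $x\in\Sk(W';e')$ and
$y\in\Sk(W'';e'')$, the composition
\[
\Sk(W';e')(x,-)\ot^{\mathbb L}_{\Sk(Y;e)}\Sk(W'';e'')(-,y)\longrightarrow
\Sk(\Sigma;\eta)(x,y)
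\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The closed sets $S':=\Sigma\setminus W'$ and $S'':=\Sigma\setminus W''$ are
disjoint, so $e$ is well defined. By Lemma~\ref{localization}, we may assume
that $x$ has height $0$ and $y$ has height~$3$. Cut two slits into the
cylinder:
\[
\Omega:=\big(\Sigma\times(0,3)\big)\setminus
\big(S'\times(0,2]\ \cup\ S''\times[1,3)\big).
\]
Equip $\Omega$ with the boundary condition that is $x$ at the bottom, $y$ at
the top, $e'\times\RR$ along the first slit, $e''\times\RR$ along the second
one, and $\eta\times\RR$ at the infinity of $\Sigma$. We omit the boundary
conditions from the notation.

Each slit is attached to one end of the cylinder and carries a product field.
Two applications of Lemma~\ref{collar} show that
\begin{equation}\label{slits}
\B(\Omega)\longrightarrow\B(\Sigma\times(0,3))=\cT(\Sigma)(x,y)
\end{equation}
is a quasi-isomorphism.

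The part of $\Omega$ between the heights $1$ and $2$ is $Y\times[1,2]$. Put
$I:=(1,2)$. For $t\in I$,
\[
\Omega_{<t}=\big(W'\times(0,t)\big)\setminus\big(S''\times[1,t)\big),\qquad
\Omega_{>t}=\big(W''\times(t,3)\big)\setminus\big(S'\times(t,2]\big).
\]
By Lemmas~\ref{collar} and~\ref{localization}, the maps of $\cT_I(Y)$-modules
\begin{align*}
\B(\Omega_<)&\longrightarrow\cT(W')(x,-)\longrightarrow\Sk(W')(x,-),\\
\B(\Omega_>)&\longrightarrow\cT(W'')(-,y)\longrightarrow\Sk(W'')(-,y)
\end{align*}
are quasi-isomorphisms. All our maps are induced by gluing, so they fit into a
commutative square
\[
\xymatrix{
\B(\Omega_<)\ot^{\mathbb L}_{\cT_I(Y)}\B(\Omega_>)\ar[r]\ar[d]&
\Sk(W')(x,-)\ot^{\mathbb L}_{\Sk(Y)}\Sk(W'')(-,y)\ar[d]\\
\B(\Omega)\ar[r]&\Sk(\Sigma)(x,y).}
\]
The top arrow is a quasi-isomorphism because $\Sk(Y)$ is a localization of
$\cT_I(Y)$. The left arrow is one by Proposition~\ref{gluing}, and the bottom
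arrow is one by~(\ref{slits}) and Lemma~\ref{localization}. Hence so is the
right arrow.
\end{proof}

\section{Comparison with factorization homology}

A {\em vacuum\/} is a choice of a field $\vac$ on every $n$-manifold,
compatible with all open embeddings. On $Y\times\RR$ it is a product. The {\em
support\/} of a field is the closed set where its germs differ from the
vacuum. Extension by the vacuum makes $W\mapsto\Sk(W;\vac)$ a functor of
$(n-1)$-manifolds.

The functor $U\mapsto\sk(U;\vac)$ on finite unions of disks takes disjoint
unions to tensor products. As in~\cite{Cooke}, the traces of isotopies give
natural isomorphisms, which make it an algebra $\cA$ over the oriented little
$(n-1)$-disks. The morphism modules of $\cA$ are flat, so we may regard it as
such an algebra in $\dgCat$. Its factorization homology is
\[
\int_W\cA\ \simeq\ \hocolim_{U\in\Disk(W)}\sk(U;\vac),
\]
see \cite[Proposition~2.19]{AF} or \cite[Section~5.5.2]{HA}. Both this
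homotopy colimit and the one in part~(i) below map to the derived skein
category, by~(\ref{discrete}).

\begin{theoremC}\label{C}
Let $n\geq2$, and let $\C$ be a system of fields with local relations.
\begin{itemize}
\item[(i)] For every $(\Sigma,\eta)\in\Man(\C')$, the natural functor
\[
\hocolim_{(U,e)}\sk(U;e)\longrightarrow\Sk(\Sigma;\eta)
\]
is a quasi-equivalence. The homotopy colimit is taken over all
$U\in\Disk(\Sigma)$ and all morphisms $(U,e)\to(\Sigma,\eta)$. In particular,
its morphism complexes are quasi-isomorphic to the blob complexes of
$\Sigma\times(0,1)$.
\item[(ii)] If $\C$ has a vacuum, the following conditions on an
$(n-1)$-manifold $\Sigma$ are equivalent:
\begin{itemize}
\item[(a)] for each open $W\subset\Sigma$, the natural functor
$\int_W\cA\to\Sk(W;\vac)$ is a quasi-equivalence;
\item[(b)] for each open $W\subset\Sigma$, every object of $\sk(W;\vac)$ is
isomorphic to one supported in a member of $\Disk(W)$.
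\end{itemize}
\end{itemize}
\end{theoremC}

\begin{proof}
(i) By Proposition~\ref{Kan}, (\ref{slice}) and~(\ref{discrete}), it suffices
to prove that the functor
\[
\cS(W):=\coprod_e\Sk(W;e)
\]
on $\Open(\Sigma)$ is excisive. We verify the assumptions of
Proposition~\ref{criterion}.

Each $e$ is defined outside a compact subset of $W$. Each object, morphism and
trivial field of $\cT(W;e)$ is given by data over a compact subset of $W$.
Hence $\coprod_e\cT(W;e)$, with its set $w$, takes directed unions to
colimits. Localization commutes with these colimits, so $\cS$ is continuous.

For~(E1), let $x\in\Sk(W';e')$ and $y\in\Sk(W'';e'')$. If $e'$ and $e''$
induce different germs on the complement of $W'\cup W''$, both sides of~(E1)
vanish. Otherwise exactly one summand of $\cS(W'\cap W'')$ maps to both
summands containing $x$ and $y$, namely that of the union of $e'$ and $e''$.
Then~(E1) is Proposition~\ref{exact} for the manifold $W'\cup W''$.

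For~(E2), every object of $\cS(W)$ is isomorphic to a product germ
$x\times\RR$ by Lemma~\ref{localization}. This germ comes from the summand of
$\cS(W\setminus S)$ given by the germ of $x$ along $S$.

(ii) Every object of a homotopy colimit of dg categories is isomorphic in
$H_0$ to an object that comes from the diagram. So (a) implies (b).

Assume~(b), and put $\cS(W):=\Sk(W;\vac)$. This functor is continuous as
before, and it satisfies~(E1) by Proposition~\ref{exact} with $e'=e''=\vac$.
To prove~(E2), let $S\subset W$ be closed and nowhere dense. By~(b) and
Lemma~\ref{localization}, it suffices to consider a product germ whose support
is a compact subset of some $U\in\Disk(W)$. Each component of $U$ contains a
ball disjoint from $S$. So a compactly supported isotopy of $U$ moves the
support into $U\setminus S$. The trace of this isotopy is a trivial field,
hence an isomorphism with an object that comes from $\cS(W\setminus S)$.
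Propositions~\ref{criterion} and~\ref{Kan} and formula~(\ref{discrete}) now
give~(a).
\end{proof}

\begin{example}
Condition~(b) holds whenever the fields in $\C'$ are supported on locally
finite sets of points. This is so for the pivotal and ribbon categories of
Example~\ref{ribbon}, with the empty diagram as the vacuum. For a ribbon
category, part~(ii) is the comparison obtained axiomatically in~\cite{Bai},
and its underived version is the theorem of~\cite{Cooke}.
\end{example}

\begin{example}\label{fails}
Take the fields of Example~\ref{surfaces} with $n=3$ and $R\neq0$. Let
$\Sigma$ be the torus and $x$ an essential simple closed curve in it. A system
of curves contained in disks is zero in $H_1(\Sigma;{\mathbb Z}/2)$, while $x$
is not. So no surface in $\Sigma\times[0,1]$ connects the two, and there are
no nonzero morphisms between them. The object $x$ is nonzero, since sending
every field to $1$ respects the local relations. Thus
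$\int_\Sigma\cA\to\Sk(\Sigma;\vac)$ is not essentially surjective. It is not
even a Morita equivalence, because the nonzero module represented by $x$
restricts to zero. Part~(i) of Theorem~C nevertheless applies.
\end{example}

\section*{Summary}

The comparisons obtained in Part~2 are collected below.
\begin{align*}
{\rm(i)}\quad&&\B(V;\xi)&\simeq\beta_*(V;\xi),\\
{\rm(ii)}\quad&&\B(V;\xi)&\simeq\hocolim_{(U,e)}A(U;e),\\
{\rm(iii)}\quad&&\Sk(\Sigma;\eta)&\simeq\hocolim_{(U,e)}\sk(U;e),\\
{\rm(iv)}\quad&&\Sk(\Sigma;\vac)&\simeq\int_\Sigma\cA.
\end{align*}
Row~(i) is the bar resolution with coefficients in skein modules, given by
Theorem~A. Row~(ii) is the universal property of Theorem~B. Rows~(iii)
and~(iv) are the two parts of Theorem~C. The first three rows hold for all
systems of fields considered in this paper. The last one holds for all open
subsets of $\Sigma$ precisely under condition~(b) of Theorem~C.

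\end{document}
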